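# Umklapp Processes and the Two-Loop Flow of Fermi Surface Curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Umklapp couplings on a convex two-dimensional Fermi surface are marginal and drop out of the one-loop renormalisation group equations. We prove that at two loops they drive a logarithmic flow of the curvature of the Fermi surface. The flow is confined to the points where the surface meets a reciprocal lattice translate of its threefold dilation. We obtain its coefficient in closed form, with an error bounded uniformly in frequency and temperature. In the square-lattice Hubbard model it occurs at every density between the umklapp threshold and half filling, so the filling restriction in the regularity theorem of Feldman, Salmhofer and Trubowitz cannot be removed. For spinless electrons the singularity is one derivative weaker. We also establish the logarithm in the full Hubbard model at temperatures above a power of the coupling.

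## I. Introduction

The renormalisation group (RG) describes a Fermi liquid by a Fermi surface and a few marginal couplings defined on it [1]. Kumar and Rajaraman [2] showed that on a lattice these include an umklapp coupling $F_u$ once the doubled Fermi sea overlaps its reciprocal lattice translates. At one loop they found that $F_u$ renormalises neither the quadratic nor the quartic couplings. They argued heuristically that it stays out of the beta functions at higher loops too.

The strongest all-order results are due to Feldman, Salmhofer and Trubowitz. With no restriction on filling, only ladder graphs can make the four-point function singular [3], and the self-energy is $C^{1,h}$ for every $h<1$ [5]. To control the *curvature* of the interacting Fermi surface one needs two tangential derivatives. They obtained these under a hypothesis, called (H5), that excludes two-particle umklapp [4,5]. In the Hubbard model it requires a density below $0.369$, half filling being $1$. They believed the hypothesis to be necessary and mentioned numerical indications of different behaviour without it [4]. The non-perturbative construction of Benfatto, Giuliani and Mastropietro [6] also excludes these processes.

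Here we determine the regularity of the second-order Fermi surface with no filling restriction. Its position and slope converge under the RG flow. Its curvature does not: at finitely many points it grows as $b\ln(1/\omega)$ when the energy scale $\omega$ is lowered, with $b\propto|F_u|^2$. The decoupling of umklapp found in ref. 2 therefore fails for the quadratic part of the action at two loops. It also follows that (H5) is necessary, apart from the threshold density itself, and that $C^{1,h}$ with $h<1$ is the optimal Hölder regularity even along the surface.

The special points are the ends of the arcs on which umklapp is allowed. Such arcs appear in the transport theory of Maebashi and Varma [7]. Non-analyticity at $3k_F$ is familiar from the dilute Fermi gas [8], where it lies far from the Fermi surface; umklapp folds it back onto the surface. It is distinct from the singularities due to forward and backward scattering [9] or to Van Hove points [10]. Our use of the Morse lemma at tangent configurations follows ref. 4.

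Section II defines the model. Section III locates the special points and finds the phase space near them. Section IV derives the singularity and the flow. Section V bounds the higher loops, and Sec. VI discusses three dimensions and what remains open.

## II. The Model and the Two-Loop Self-Energy

Take a two-dimensional lattice with unit cell area one and reciprocal vectors $G$. The band energy $e(k)$, measured from the chemical potential, is smooth, periodic and even. We assume that the set $e\le0$ is the disjoint union of the translates $K+G$ of a compact convex set $K=-K$, with $e<0$ in their interiors. On the Fermi surface $S=\partial K$, the speed $v=|\nabla e|$ and the curvature $\kappa$ are strictly positive. Primes denote derivatives with respect to arc length $s$ on $S$.

The two-body vertex is smooth. In the first-order self-energy, and in the second-order graph made by inserting it into itself, the external momentum enters only through a vertex. These terms are smooth in $k$. The remaining second-order graph is the sunset,

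$$
\Sigma_2(i\omega,k)=\int\frac{d^2p_1\,d^2p_2}{(2\pi)^4}\;W(p_1,p_2,p_3)\,\frac{N_T(\epsilon)}{i\omega-E}. \tag{2.1}
$$

Here $p_3=k-p_1-p_2$ is minus the momentum of the hole, $\epsilon_i=e(p_i)$, and

$$
E=\epsilon_1+\epsilon_2-\epsilon_3,\qquad N_T=(1-n_1)(1-n_2)n_3+n_1n_2(1-n_3),
$$

where $n_i=n_T(\epsilon_i)$ is the Fermi function. The integrand is periodic, so umklapp is included.

The weight $W$ is smooth and non-negative:

- For the Hubbard interaction, $W=U^2$.
- For spin $\frac12$ with pair potential $\hat u$, $W=\hat u(q)^2-\hat u(q)\hat u(\tilde q)+\hat u(\tilde q)^2$, where $q=p_2+p_3$ and $\tilde q=p_1+p_3$.
- For the spinless electrons of ref. 2, $W=\frac12|V|^2$, where the vertex $V$ is antisymmetric in $p_1,p_2$.

Put $\sigma=\operatorname{Re}\Sigma_2$. We use $\omega$ as the RG scale and allow any $0\le T\le\omega\le1$. This covers both a frequency cutoff at $T=0$ and a temperature cutoff with $\omega=\pi T$. The value at $\omega=T=0$ is denoted by $\sigma_0$.

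The sunset displaces the Fermi surface along its outward normal by $-\sigma/v$. Its contribution to the curvature is therefore

$$
\delta\kappa=(\sigma/v)''+\kappa^2\sigma/v. \tag{2.2}
$$

## III. Kinematics of Umklapp Edges

Let $\|\cdot\|$ be the norm whose unit ball is $K$. The translates of $K$ are disjoint, so $\|G\|>2$ for $G\ne0$. Hypothesis (H5) places the doubled sea $2K$ inside one reciprocal cell, which forces $\|G\|>4$.

Call $k_*\in S$ an *edge* of $G$ if

$$
k_*+G=3p,\qquad p\in S. \tag{3.1}
$$

At an edge the umklapp process $(k_*,-p)\to(p,p)$ is allowed, and $W(p,p,p)$ is its squared amplitude. Let $d_G(k)$ be the signed distance of $k+G$ from the curve $3S$, positive outside. Let $\alpha$ be the angle between the tangent lines of $S$ at $k_*$ and at $p$, so that $|d_G'(s_*)|=\sin\alpha$.

**Lemma 1.** *A momentum $k\in S$ takes part in a process on $S$ with reciprocal vector $G\neq0$ if and only if $\|k+G\|\le3$. If $\|G\|>4$, then $G$ has no edge. If $\|G\|=4$, it has one, with $|d_G|\asymp(s-s_*)^2$. If $\|G\|<4$, it has two, both with $\sin\alpha\ne0$.*

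*Proof.* The lemma of ref. 2 states that $S+S=2K$. If $0<\|x\|\le3$, then $x-x/\|x\|\in2K$. Hence $S+S+S=3K$, which is the first claim.

The function $\|k+G\|$ on $S$ is stationary only when the normals at $k$ and at $(k+G)/\|k+G\|$ are parallel. By strict convexity this means $k=\pm G/\|G\|$. Along each of the two arcs between these points it rises, with non-zero derivative, from $\|G\|-1$ to $\|G\|+1>3$. This counts the edges. When $\|G\|=4$, the positively curved sets $K$ and $3K-G$ touch externally, so their separation is quadratic. ∎

We need two standard integrals. In the next lemma $F(x,y)$ is smooth and compactly supported, and $F_{mn}$ is its Taylor coefficient of $x^my^n$. Smooth dependence on parameters is preserved.

**Lemma 2.** *There are smooth functions $A_1,A_2,B$ such that*

$$
\int F\,\delta(c-x^2-y^2)\,dx\,dy=A_1(c)\,\theta(c),\qquad A_1=\pi\Big[F(0)+\frac c4\nabla^2F(0)+O(c^2)\Big], \tag{3.2}
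$$

$$
\int F\,\delta(c-xy)\,dx\,dy=A_2(c)\ln\frac1{|c|}+B(c),\qquad A_2\sim2\sum_{n\ge0}F_{nn}c^n. \tag{3.3}
$$

*Proof.* The mean of $F$ over a circle is a smooth even function of the radius, and hence a smooth function of its square [11]. This gives (3.2).

The Fourier transform of the left side of (3.3) is $\int Fe^{i\lambda xy}dx\,dy$. By stationary phase [12] it has the expansion $\sum_nF_{nn}(-i\partial_\lambda)^n(2\pi/|\lambda|)$. For $\lambda\ne0$, the transform of $c^n\ln(1/|c|)$ is $(-i\partial_\lambda)^n(\pi/|\lambda|)$. By Borel's lemma, choose a compactly supported $A_2$ with the stated Taylor series. The transform of $B$ then decays rapidly, together with its parameter derivatives, so $B$ is smooth. ∎

Near $S$ use coordinates $p(\epsilon,s)$ with $e(p(\epsilon,s))=\epsilon$. The Jacobian $J$ equals $1/v$ on $S$. The phase space for three lines of given small energies is

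$$
\rho(k,\epsilon)=\int\frac{ds_1\,ds_2}{(2\pi)^4}\,J_1J_2\,W\;\delta\big(\epsilon_3-e(k-p_1-p_2)\big),\qquad p_i=p(\epsilon_i,s_i). \tag{3.4}
$$

For spinless electrons define $\gamma$ by $V(p+\frac y2\hat t,\,p-\frac y2\hat t,\,p)=\gamma y+O(y^2)$, where $\hat t$ is the unit tangent at $p$.

**Lemma 3.** *Fix $k_0\in S$. Near $(k,\epsilon)=(k_0,0)$, $\rho$ is a smooth function plus the following terms, each with its own smooth functions $A(k,\epsilon)$ and $c(k,\epsilon)$.*

*(N) Three normal terms $A\ln(1/|c|)$. For $k\in S$ they satisfy $c(k,0)=0$ and $\nabla_\epsilon c(k,0)=\pm\eta$, where $\eta$ is a permutation of $(1,1,-1)$.*

*(U) One umklapp term $A\,\theta(c)$ for each $G$ of which $k_0$ is an edge. Here $\nabla_\epsilon c(k_0,0)=(1,1,1)$. The function $D(k)=-c(k,0)$ is $d_G$ times a smooth function equal to $v(p)$ at $k_0$, and*

$$
A(k_0,0)=A_*\equiv\frac{W(p,p,p)}{8\sqrt3\,\pi^3\kappa(p)v(p)^3}. \tag{3.5}
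$$

*For spinless electrons,*

$$
A=\Gamma(k)\,c+O\big((|\epsilon|+|D|)^2\big),\qquad \Gamma(k_0)=\frac{|\gamma|^2}{8\sqrt3\,\pi^3\kappa(p)^2v(p)^4}. \tag{3.6}
$$

*Proof.* At $(k_0,0)$, consider the zeros of $e(p_3)$ as a function of $(s_1,s_2)$. Non-critical zeros contribute a smooth function. At a critical zero the tangents at $p_1,p_2,p_3$ are parallel. Hence $p_i=\eta_ip$ with $p\in S$ and $\eta_i=\pm1$, and we may take $\sum\eta_i$ to be $1$ or $3$. In the first case $p=k_0$, because the translates of $K$ are disjoint. The second case is (3.1).

Let $y_i$ be the displacement of $p_i$ along $\hat t$, so that $\sum y_i=0$. With $\hat n$ the outward normal at $p$, and $v,\kappa$ evaluated at $p$,

$$
e(\eta p+x\hat n+y\hat t)=v\big(\eta x+\tfrac12\kappa y^2\big)+O(x^2,xy,y^3).
$$

Keeping $p_1,p_2$ on $S$ then gives

$$
e(p_3)=\tfrac12\eta_3v\kappa\sum_i\eta_iy_i^2+O(y^3). \tag{3.7}
$$

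In the first case the sum is $-2y_iy_j$, where $\eta_i=\eta_j=1$. In the second it is $2(y_1^2+y_1y_2+y_2^2)$. Both forms are non-degenerate.

By the Morse lemma with parameters [12], $e(p_3)$ takes the form $\phi+xy$ or $\phi+x^2+y^2$, where the critical value $\phi(k,\epsilon_1,\epsilon_2)$ is smooth. Lemma 2 gives the stated terms with $c=\epsilon_3-\phi$.

As $p$ moves along $S$, the triple $(\eta_ip)$ remains a critical zero. So $c(k,0)$ vanishes on $S$ in the first case and on $3S-G$ in the second. Differentiating the critical value at such a triple gives

$$
\eta_3\,dc=\sum_i\eta_i\,d\epsilon_i-v\,\hat n\cdot dk .
$$

This proves the claims about $c$ and $D$. The ellipse $v\kappa(y_1^2+y_1y_2+y_2^2)\le c$ has area $2\pi c/(\sqrt3v\kappa)$, which yields (3.5).

In the spinless case $p_1=p_2$ at the critical point whenever $\epsilon=0$ and $D=0$. Thus $V=O(|\epsilon|+|D|)$ at the critical point, and the term $F(0)$ in (3.2) is of second order. The term linear in $c$ is found by replacing $W$ in (3.5) with the mean of $\frac12|\gamma|^2(y_1-y_2)^2$ on the boundary of the ellipse. Since

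$$
y_1^2+y_1y_2+y_2^2=\tfrac34(y_1+y_2)^2+\tfrac14(y_1-y_2)^2,
$$

this mean is $|\gamma|^2c/(v\kappa)$. ∎

## IV. RG Flow at Two Loops

In the sums below, $G$ runs over the vectors of which $k_*$ is an edge. Generically there is only one.

**Theorem 1.** *On $S$, the function $\sigma_0$ is $C^\infty$ except at the edges. Near an edge,*

$$
\sigma_0(k)=\sum_Ga_G(k)\,d_G(k)^2\ln\frac1{|d_G(k)|}+\text{smooth},\qquad
a_G(k_*)=\frac{W(p,p,p)}{32\sqrt3\,\pi^3\kappa(p)v(p)}, \tag{4.1}
$$

*with $a_G$ smooth. For spinless electrons $a_G=\tilde a_Gd_G$, with $\tilde a_G$ smooth and*

$$
\tilde a_G(k_*)=-\frac{|\gamma|^2}{96\sqrt3\,\pi^3\kappa(p)^2v(p)}. \tag{4.2}
$$

**Theorem 2.** *The following hold uniformly for $0\le T\le\omega\le1$, $\omega>0$. The functions $\sigma$ and $\sigma'$ are bounded on $S$, and $\delta\kappa$ is bounded away from the edges. Near an edge,*

$$
\delta\kappa=b\,\ln\frac1{|s-s_*|+\omega}+O(1),\qquad
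b=\sum_G\frac{W(p,p,p)\,\sin^2\alpha}{16\sqrt3\,\pi^3\kappa(p)\,v(p)\,v(k_*)}. \tag{4.3}
$$

Equation (4.3) is the flow equation in integrated form. Lowering $\omega$ by a factor $e^{\ell}$ raises the curvature at an edge by $b\ell$, with an error bounded independently of $\ell$.

We prove both theorems together, near a fixed $k_0\in S$. This suffices because $S$ is compact. Let $\delta>0$ be small and fixed.

**Step 1: removing the temperature and the large energies.** The Fermi function is an average of step functions, $n_T(\epsilon)=\int\theta(\nu-\epsilon)\,(-\partial_\nu n_T)\,d\nu$, a device used by Maldague [13]. We apply it to each line separately:

$$
N_T(\epsilon)=\langle N_0(\epsilon-\nu)\rangle ,
$$

with $\nu_1,\nu_2,\nu_3$ independent. At $T=0$, $\nu=0$.

Restrict the average to $|\nu_i|\le\delta/16$ with a smooth cutoff. The discarded part of $N_T$ and all its derivatives are exponentially small in $1/T$. The derivatives of $(i\omega-E)^{-1}$ are bounded by powers of $1/\omega\le1/T$. The discarded part therefore contributes a uniformly smooth function.

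Since $T\le\omega$, all moments of $M=1+|\nu|/\omega$ are bounded. We may thus work at fixed $\nu$ and let the constants $C$ grow polynomially in $M$. In particular $|\nu|\le C\omega$.

Next insert $\prod_i\chi(\epsilon_i)$, where $\chi$ is smooth, equals $1$ on $[-\delta/2,\delta/2]$, and vanishes outside $[-\delta,\delta]$. The difference is a sum of three terms, each containing a factor $1-\chi(\epsilon_j)$. In such a term, integrate over the two momenta other than $p_j$, so that $k$ enters only through $p_j$. On the support, $N_0$ is locally constant in $\epsilon_j$ and $|E|\ge\delta/4$. These terms are again uniformly smooth.

**Step 2: scaling variables.** The function $N_0(\epsilon-\nu)$ is the indicator of two opposite octants. We cover both at once by writing

$$
(\epsilon_1-\nu_1,\ \epsilon_2-\nu_2,\ \nu_3-\epsilon_3)=r\beta,\qquad
\beta=\Big(\frac{w(1+u)}2,\ \frac{(1-w)(1+u)}2,\ \frac{1-u}2\Big),
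$$

with $r\in\mathbb R$, $|u|\le1$ and $0\le w\le1$. The Jacobian is $r^2(1+u)/4$. With $z=i\omega-\nu_1-\nu_2+\nu_3$, what remains of $\sigma$ is

$$
-\int dr\,du\,dw\;\psi(r)\,\frac{1+u}4\,\rho(k,\epsilon)\prod_i\chi(\epsilon_i),\qquad
\psi(r)=\operatorname{Re}\frac{r^2}{r-z}. \tag{4.4}
$$

For $\sigma_0$ we have simply $\psi(r)=r$. In general $|r|+\omega\le C|r-z|$, and therefore

$$
|\psi|\le\frac{Cr^2}{|r|+\omega},\qquad|\psi-r|\le C\omega,\qquad|\partial_r\psi|\le C,\qquad|\partial_r^2\psi|\le\frac{C\omega^2}{(|r|+\omega)^3}. \tag{4.5}
$$

The smooth part of $\rho$ contributes a uniformly smooth function. In each singular term of Lemma 3 write

$$
c=c_0(k)+r\,g(k,r,u,w),\qquad c_0(k)=c(k,\nu),
$$

with $g$ smooth. For $\eta=(1,1,1)$, $(1,1,-1)$, $(1,-1,1)$ and $(-1,1,1)$, the ratio $\eta\cdot(\epsilon-\nu)/r$ equals, respectively,

$$
1-2\beta_3=u,\qquad 1,\qquad 2\beta_1-1,\qquad 2\beta_2-1 .
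$$

In the last two cases we permute the components of $\beta$ in the parametrisation, which leaves the measure unchanged. Then $g$ and $\partial_rc$ equal $\pm u$ or $\pm1$, up to errors that are $O(\delta+|k-k_0|)$ together with their $u$ derivatives.

In the cases $\pm u$, split the integral smoothly into an *outer* part with $|u|\ge\frac14$ and an *inner* part with $|u|\le\frac12$. In the case $\pm1$ the whole integral counts as outer.

**Step 3: the outer parts.** Here $\partial_rc\ne0$, so we use $c$ as the integration variable in place of $r=R(k,c,u,w)$. The singular factor, $\theta(c)$ or $\ln|c|$, no longer depends on $k$. When $\psi=r$, the result is $C^\infty$.

For general $\psi$, the only unbounded factor that two $s$ derivatives can produce is $(\partial_r^2\psi)(R)\,(\partial_sR)^2$. In an umklapp term its integral is bounded, because $\int|\partial_r^2\psi|\,dr\le C$. In a normal term $c(k,0)=0$ along $S$, so $|\partial_sR|\le C(|r|+\omega)$. By (4.5) the factor is then bounded, and $\ln|c|$ is integrable. All outer parts are therefore bounded in $C^2$.

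**Step 4: the inner normal parts.** In any inner part we use $y=g$ in place of $u$ and integrate over $w$. This gives

$$
I=-\int dr\,dy\;\psi(r)\,f(k,r,y)\,H(c_0+ry). \tag{4.6}
$$

Here $H(c)$ is $\ln(1/|c|)$ or $\theta(c)$, and $f$ is smooth, uniformly in $\nu$, with support in $|r|,|y|<1$.

Consider a normal term with $k\in S$. For $\sigma_0$ we have $c_0=0$, so $H$ is independent of $k$ and $I$ is $C^\infty$. In general $c_0$ and its $s$ derivatives are $O(|\nu|)$. Write

$$
\int f\ln|c_0+ry|\,dy=\ln|r|\int f\,dy+L(s,r,c_0/r),\qquad L(s,r,x)=\int f\ln|x+y|\,dy .
$$

The function $L$ and its $s$ derivatives are $O(\ln(2+|x|))$. Any derivative involving $x$ is bounded. Up to two total $s$ derivatives of the left side are thus bounded by

$$
C\big(1+\big|\ln|r|\big|+\omega^2/r^2\big).
$$

By the first bound in (4.5), this is uniformly integrable against $|\psi|$. Normal processes therefore produce no flow.

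**Step 5: the inner umklapp part at $\omega=T=0$.** Now $c_0=-D(k)$. At $k=k_*$, $\nu=0$ and $r=0$ we have $y=u$. Hence, for small $y$,

$$
f(k_*,0,y)=\tfrac14A_*(1+y). \tag{4.7}
$$

Treat $D$ as a variable independent of $k$, and put $h=rf$. Then

$$
\partial_DI=\int h\,\delta(ry-D)\,dr\,dy,\qquad h_{00}=0 .
$$

Applying (3.3) and integrating in $D$ gives

$$
I=\Big[h_{11}D^2+\tfrac23h_{22}D^3+O(D^4)\Big]\ln\frac1{|D|}+\text{smooth}, \tag{4.8}
$$

where the bracket is smooth in $(k,D)$. By (4.7), $h_{11}(k_*)=A_*/4$. Since $D/d_G=v(p)$ at $k_*$, this proves (4.1).

For spinless electrons, (3.6) replaces $A_*$ by

$$
\Gamma(k)(ry-D)+r^2q_1+rDq_2+D^2q_3 ,
$$

with smooth $q_i$. Then $h_{11}$ is $D$ times a smooth function equal to $-\Gamma/4$ at $k_*$, and $h_{22}(k_*)=\Gamma/4$. The bracket in (4.8) is $D^3$ times a smooth function equal to $(-\frac14+\frac16)\Gamma=-\Gamma/12$ at $k_*$. This is (4.2), and Theorem 1 is proved.

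**Step 6: the inner umklapp part at scale $\omega$.** Put $D_\nu=-c_0$, which differs from $D$ by $O(|\nu|)$ in $C^2$. From (4.6),

$$
\frac{\partial I}{\partial D_\nu}=\int\frac{\psi(r)}{|r|}\,f\Big(k,r,\frac{D_\nu}r\Big)dr,\qquad
\frac{\partial^2I}{\partial D_\nu^2}=\int\frac{\psi(r)}{r}\,\partial_yf\Big(k,r,\frac{D_\nu}r\Big)\frac{dr}{|r|}. \tag{4.9}
$$

Both $I$ and the first integral are bounded, as are their derivatives in $k$ at fixed $D_\nu$.

The second integral is supported in $|D_\nu|\le|r|\le1$. By (4.5), the range $|r|\le\omega$ contributes $O(1)$. In the remaining range,

$$
\frac{\psi(r)}r\,\partial_yf\Big(k,r,\frac{D_\nu}r\Big)=\partial_yf(k,0,0)+O\Big(|r|+\frac{|D_\nu|+\omega}{|r|}\Big).
$$

The error integrates to $O(1)$. Counting both signs of $r$ and using (4.7),

$$
\frac{\partial^2I}{\partial D_\nu^2}=\Big[\frac{A_*}2+O(|s-s_*|+\omega)\Big]\ln\frac1{|D|+\omega}+O(1). \tag{4.10}
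$$

In $I''$ this is multiplied by

$$
(D_\nu')^2=v(p)^2\sin^2\alpha+O(|s-s_*|+\omega).
$$

By Lemma 1, either $|D|\asymp|s-s_*|$, or else $\sin\alpha=0$ and $|D|\asymp(s-s_*)^2$. In both cases

$$
I''=\tfrac12A_*v(p)^2\sin^2\alpha\;\ln\frac1{|s-s_*|+\omega}+O(1).
$$

We now average over $\nu$. The weight discarded in Step 1 is exponentially small in $1/T$ and changes only the $O(1)$ term. Substituting in (2.2) proves Theorem 2. ∎

The scale entered Steps 3–6 only through (4.5). A smooth cutoff that removes intermediate states with $|E|\lesssim\Lambda$ obeys the same bounds with $\Lambda$ in place of $\omega$, and so gives the same $b$.

**The square lattice.** Take the band used as an example in ref. 2,

$$
e(k)=m-\cos k_x-\cos k_y,\qquad0<m<2,
$$

where $m\to0$ is half filling. The sea lies inside $|k_x|+|k_y|<\pi$, so only the four shortest reciprocal vectors can have $\|G\|<4$. They do so exactly when $m<1$, that is, above density $0.369$. There are then eight edges, counted with multiplicity.

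Put $X=\cos p_x$ and $Y=\cos p_y$. The conditions $e(p)=e(3p)=0$ reduce to $X+Y=X^3+Y^3=m$, so

$$
XY=\frac{m^2-1}3,\qquad X,Y=\frac m2\pm\sqrt{\frac{4-m^2}{12}} .
$$

Using $v^2=2-X^2-Y^2$ and $\kappa v^3=(X+Y)(1-XY)$, we find

$$
v(p)^2=\frac{4-m^2}3,\qquad\kappa(p)v(p)=m .
$$

The velocity at the edge is $\big((4X^2-1)\sin p_x,\,(4Y^2-1)\sin p_y\big)$. With $Q=1+40m^2-32m^4$, this gives

$$
v(k_*)^2=\frac{(4-m^2)Q}{27},\qquad\sin^2\alpha=\frac{48m^2(1-m^2)}Q .
$$

For the Hubbard interaction each edge therefore contributes

$$
\boxed{\,b=\frac{9U^2}{\pi^3}\,\frac{m(1-m^2)}{\sqrt{4-m^2}\,\big(1+40m^2-32m^4\big)^{3/2}}\,} \tag{4.11}
$$

which is positive for all $0<m<1$. For example, at $m=\frac12$ one edge has $p=(\pi/5,3\pi/5)$ and $\alpha=\pi/2$, and $b=U^2/(4\sqrt{15}\,\pi^3)$.

The second-order displacement of the Hubbard Fermi surface is thus completely classified:

| Filling | Leading singularity | Regularity |
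|---|---|---|
| $1<m<2$ | none | $C^\infty$ |
| $m=1$ | $(s-s_*)^4\ln\lvert s-s_*\rvert$ | $C^3$ but not $C^4$ |
| $0<m<1$ | $(s-s_*)^2\ln\lvert s-s_*\rvert$ | $C^{1,h}$ for all $h<1$, with unbounded curvature |

The first row is the case covered by ref. 4. The second-order counterterm of refs. 4 and 5 agrees on $S$ with $\sigma_0$, up to sign and smooth terms. The last row shows that their $C^2$ conclusion fails at every density strictly between the threshold and half filling.

For spinless electrons with $\hat u(q)=2U(\cos q_x+\cos q_y)$, the vertex is $V=\hat u(q)-\hat u(\tilde q)$. One finds $|\gamma|^2=\frac{16}9U^2(1-m^2)(4-m^2)$. The coefficient (4.2) is then non-zero over the same range of densities.

## V. Higher Loops

We now check that higher orders do not cancel the logarithm, in a range where the whole perturbation series converges. Consider the Hubbard model above with $0<m<1$. Following ref. 6, define the interacting Fermi surface by

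$$
e(k)+\operatorname{Re}\Sigma(i\pi T,k)=0,
$$

where $\Sigma$ is the exact infinite-volume self-energy, and call its curvature $\kappa_U(s)$. The first- and second-order tadpoles add up to a constant $\Delta=O(U)$. Let $\kappa_\Delta(s)$ be the curvature of the smooth curve $e=-\Delta$.

**Theorem 3.** *There is $T_0>0$ such that, for $T\le T_0$ and $|U|\le T^{14}$, near each edge*

$$
\kappa_U(s)=\kappa_\Delta(s)+b\,\ln\frac1{|s-s_*|+T}+O(U^2), \tag{5.1}
$$

*uniformly in $s$ and $T$. Away from the edges, $\kappa_U=\kappa_\Delta+O(U^2)$.*

*Proof.* For kernels in position and imaginary time, use the norm

$$
|F|_*=\int_0^{1/T}d\tau\sum_x(1+|x|)^3|F(x,\tau)| .
$$

It is submultiplicative under convolution and controls three momentum derivatives. Six integrations by parts bound the free propagator $g_0$ by $CT^{-6}(1+|x|)^{-6}$. Hence $|g_0|_*\le CT^{-7}$.

We use the fermionic tree expansion with the determinant bound of ref. 14. It writes the order-$n$ term of the connected amputated two-point function $\mathcal G$ as $U^n/n!$ times a sum over labelled trees on $n$ vertices. Each tree line carries $g_0$. The remaining contractions form a determinant bounded by $C^n$, independently of temperature and volume.

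There are $n^{n-2}\le e^nn!$ trees, and the weight $(1+|x|)^3$ can be distributed along the tree lines. Therefore

$$
|\mathcal G_n|_*\le C^n|U|^nT^{-7(n-1)} .
$$

Expanding $\Sigma=\mathcal G(1+g_0\mathcal G)^{-1}$ gives the same bound for $\Sigma_n$, with $2C$ in place of $C$. For $|U|\le T^{14}$ and small $T$ the series converges, and $\operatorname{Re}\Sigma=\Delta+P$ with

$$
\|P-\sigma\|_{C^3}\le C|U|^3T^{-14}\le CU^2,\qquad\|P\|_{C^3}\le CU^2T^{-7}\le C|U| .
$$

In the coordinates $(\epsilon,s)$ the interacting surface is $\epsilon=-\Delta+\zeta(s)$, where $\zeta=-P(-\Delta+\zeta,s)$. The implicit function theorem gives $\|\zeta\|_{C^2}\le C|U|$. Replacing the first argument of $P$ by zero then costs $O(U^2)$ in $C^2$. Thus $\zeta=-\sigma+O(U^2)$ in $C^2$, and Theorem 2 shows that $\zeta$ and $\zeta'$ are $O(U^2)$.

The curvature is a smooth function of $(s,\epsilon,\epsilon',\epsilon'')$. It is affine in $\epsilon''$, with coefficient $-1/v+O(U)$. Hence $\kappa_U=\kappa_\Delta+\sigma''/v+O(U^2)$, and Theorem 2 with $\omega=\pi T$ gives (5.1). ∎

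At $T=|U|^{1/14}$ the umklapp term at an edge is of order $U^2\ln(1/|U|)$, so it dominates the error as $U\to0$. The exponent $14$ has not been optimised.

## VI. Conclusions

The doubled Fermi surface of ref. 2 decides whether umklapp couplings exist. We have shown that the tripled surface decides where they affect the shape of the Fermi surface. At a crossing of $S$ with a translate of $3S$, the curvature flows at the rate (4.3), and elsewhere it stays bounded. Since $b\ge0$, the two-loop correction is bounded below. It sharpens the surface at the edges and does not threaten convexity at weak coupling. For spinless electrons the Pauli principle forces $b=0$ and leaves the weaker singularity (4.2).

The static calculation extends to three dimensions. The form (3.7) then has four variables, with signature $(2,2)$ for normal terms and $(4,0)$ for umklapp terms. The arguments of Lemma 2 give a smooth multiple of $c\,\theta(c)$ in both cases. The normal terms are smooth on $S$, as in Steps 3 and 4. The umklapp term has the form (3.6) with $\Gamma=W/(48\pi^4\mathcal Kv^4)$, where $\mathcal K$ is the Gaussian curvature at $p$. Step 5 then gives the leading singularity

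$$
-\frac{W(p,p,p)}{576\,\pi^4\,\mathcal K(p)\,v(p)}\;d_G^3\ln\frac1{|d_G|} .
$$

This agrees with the $C^2$ theorem of refs. 4 and 5, which needs no filling restriction in three dimensions. It shows that the theorem cannot be raised to $C^3$.

We have not controlled the higher loops below the temperatures of Theorem 3. It is natural to expect that they replace $W(p,p,p)$ by the squared renormalised umklapp amplitude, but this remains a conjecture. Down to the temperatures $e^{-\mathrm{const}/|U|}$ of ref. 6, the term (4.3) is at most of order $|U|$. It is therefore compatible with Fermi liquid behaviour there, although an extension of that construction to higher densities will have to allow for a running curvature.
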